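\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\Bx{\mathcal{H}}
\def\dR{\mathbb{R}}
\def\dZ{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\dist{\operatorname{dist}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Monotone bottleneck pathfinding on random samples:\\
the exact threshold and the optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solovey and Halperin showed that a random geometric graph on $n$ samples in $[0,1]^d$ contains near-optimal monotone bottleneck paths when its connection radius satisfies $nr_n^d/\log n\to\infty$. We show that $nr_n^d\to\infty$ is necessary and sufficient, and we find the failure probability up to a factor $1+o(1)$. We then determine the worst-case error over Lipschitz cost maps for every such radius. It is of order $(nr_n^d)^{-1/(d-1)}+\beta_n$, where $\beta_n=\sqrt{\log n/n}$ in the plane and $\beta_n=n^{-1/(2d-2)}$ for $d\ge3$. Whenever the first term dominates we also obtain the leading constant. In the plane the error is then $(2+o(1))/(nr_n^2)$.
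\end{abstract}

\section{Introduction}
This paper concerns paths that minimize the largest value of a cost map on $[0,1]^d$ and that never decrease in any coordinate. The Fr\'echet distance among $d$ curves is the basic example. Each coordinate is a position along one curve, the cost is the largest distance between the current points, and monotonicity forbids backtracking. The same structure appears when $d$ robots are coordinated along fixed routes.

Solovey and Halperin~\cite{SH16} proposed to solve such problems by drawing $n$ random samples, joining those at distance at most $r_n$, and searching the resulting graph. They proved that the cost converges to the optimum when $r_n=\omega(1)(\log n/n)^{1/d}$ \cite[Theorem~2]{SH16}. Their experiments suggested that the smaller radius used for non-monotone paths also gives convergence, though slowly, and they asked whether that radius suffices \cite[Section~6.3]{SH16}.

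\subparagraph*{Contribution.}
We analyze the same algorithm for all radii. Write $\Delta_n=nr_n^d$, which is proportional to the mean degree.

Theorem~\ref{thm:radius} shows that the algorithm is asymptotically optimal if and only if $\Delta_n\to\infty$. In particular, the answer to the question above is positive. To first order, the algorithm fails only when the start or the target has no usable neighbor. Bounded degree does not suffice even if these two points are given a much larger radius, in contrast with the non-monotone problem.

Theorem~\ref{thm:rate} shows that the worst-case additive error over $1$-Lipschitz cost maps is
\[
\Theta\bigl(\Delta_n^{-1/(d-1)}+\beta_n\bigr),\qquad
\beta_n=\begin{cases}\sqrt{\log n/n}, & d=2,\\ n^{-1/(2d-2)}, & d\ge 3.\end{cases}
\]
The upper bound holds for all these cost maps simultaneously. When the first term dominates, the theorem also identifies the leading constant, which is $2$ in the plane. For $d\ge3$ the term $\beta_n$ is polynomially larger than the spacing $n^{-1/d}$ of the samples, and no choice of radius removes it.

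\subparagraph*{Organization.}
Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:problem} and~\ref{sec:framework} set up the problem and the algorithm. The two theorems are stated and proved in Section~\ref{sec:theory}, and Section~\ref{sec:choice} applies them to the choice of parameters.

\section{Related work}\label{sec:related}
We first review the known guarantees, and then the sources of our tools.

\subsection{Sampling-based planning}
Karaman and Frazzoli~\cite{KF11} proved asymptotic optimality of probabilistic roadmaps with logarithmic degree. For the bottleneck cost without monotonicity, such a guarantee is \cite[Theorem~1]{SH16}. Solovey and Kleinbort~\cite{SK20} lowered the degree to any constant above the percolation threshold, provided that the start and target are connected with a larger radius. Their theorem concerns the undirected graph and unrestricted paths. Theorem~\ref{thm:radius}(ii) shows that it has no monotone counterpart.

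For monotone paths, Solovey and Halperin~\cite{SH17} later showed that a radius $\gamma(\log n/n)^{1/d}$, with $\gamma$ above an explicit constant, gives a near-optimal path in which all but an $o(1)$ fraction of the edges are monotone. They left open whether an entirely monotone path exists, as their planner BTT requires. To our knowledge, \cite[Theorem~2]{SH16} has remained the best guarantee for entirely monotone paths. Quantitative guarantees for path length, without monotonicity, appear in~\cite{JIP18,TSP20}.

\subsection{Percolation and increasing paths}
We use the contour argument for oriented percolation (see Durrett~\cite{Dur84}), applied to a two-dimensional array of boxes in place of the single chain of boxes in~\cite{SH16}. Lemma~\ref{lem:escape} is a directed version of the principle that a finite cluster at high density is usually a single point; see Penrose~\cite{Pen91} and Alexander~\cite{Ale93}. Infinite directed paths in continuum models were studied by Balister, Bollob\'as and Walters~\cite{BBW09}.

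The proof of Lemma~\ref{lem:speed} follows Hammersley's treatment of longest increasing chains~\cite{Ham72}. Basdevant and Gerin~\cite{BG18,BG20} studied longest chains with minimum gaps or with constraints on slopes. Here the gaps are bounded from above, and what matters is the distance travelled.

\section{Problem statement}\label{sec:problem}
Fix $d\ge2$. We write $\|\cdot\|$ for the maximum norm. Edge lengths and diameters are Euclidean. All other distances, and all Lipschitz constants, refer to the maximum norm. The volume of the Euclidean unit ball is $\theta_d$, and $\zero,\one$ are the all-zeros and all-ones vectors. We write $x\preceq y$ if $x_i\le y_i$ for all $i$, and $x\prec y$ if all these inequalities are strict. The box $\Bx(x,y)=\prod_i[x_i,y_i]$ has \emph{side vector} $y-x$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

Fix points $S\prec T$ in $[0,1]^d$, possibly on its boundary. Strictness is needed, since otherwise $\Bx(S,T)$ has volume zero and contains no sample. A \emph{monotone path} is a continuous map $\sigma:[0,1]\to[0,1]^d$ from $S$ to $T$ whose coordinates are nondecreasing. A set or path lies \emph{within} $\delta$ of $\sigma$ if each of its points is at distance at most $\delta$ from the image of $\sigma$.

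\begin{definition}
Given a cost map $\M:[0,1]^d\to\dR$, the \emph{strong bottleneck-pathfinding problem} asks for a monotone path minimizing $\M(\sigma)=\sup_\tau\M(\sigma(\tau))$. Its \emph{robust optimum}, which we assume finite, is
\[
\M^*=\inf_\sigma\ \lim_{\delta\downarrow0}\ \sup\{\M(\sigma'):\sigma'\text{ lies within $\delta$ of }\sigma\},
\]
where $\sigma$ and $\sigma'$ range over monotone paths.
\end{definition}

The value $\M^*$ is at most the cost of any monotone path that is robust in the sense of~\cite{SH16}. For continuous $\M$ it is the ordinary optimum.

\subsection{Examples}
In all three examples $S=\zero$ and $T=\one$. The last two will give our lower bounds.

\subparagraph*{Fr\'echet distance.} For curves $f_1,\dots,f_d$ parametrized over $[0,1]$, let $\M(x)=\max_{i,j}\|f_i(x_i)-f_j(x_j)\|_2$. If the curves have speed at most $V$, then $\M$ is $2V$-Lipschitz.

\subparagraph*{The edge path.} Let $\sigma_\square$ be the polygonal path through $\zero,e_1,e_1+e_2,\dots,\one$. The cost map $\dist(\cdot,\sigma_\square)$ is $1$-Lipschitz and has optimum $0$.

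\subparagraph*{The staircase.} Let $\sigma_m$ make $2m$ steps of length $1/m$, alternately in directions $e_1$ and $e_2$, and then go straight to $\one$. The cost map is $\dist(\cdot,\sigma_m)$.

\section{Algorithmic framework}\label{sec:framework}
The algorithm is that of~\cite{SH16}. Draw $n$ independent uniform samples from $[0,1]^d$. The directed graph $\G_n$ has these samples and $S,T$ as vertices. It has an edge from $x$ to $y\ne x$ when $x\preceq y$ and $\|x-y\|_2\le r_n$. Each edge is a straight segment, weighted by the supremum of $\M$ on it. The algorithm returns an $S$--$T$ path of least bottleneck cost. We denote this cost by $\M_n$, with $\M_n=\infty$ if there is no path. The algorithm is \emph{asymptotically optimal} if $\M_n\le\M^*+\eps$ w.h.p.\ for every $\eps>0$.

A single random variable controls all cost maps.

\begin{definition}
The \emph{tracking error} of $\G_n$ is
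\[
\rho_n=\sup_\sigma\ \min_\pi\ \max_{x\in\pi}\ \dist(x,\sigma),
\]
where $\sigma$ ranges over monotone paths and $\pi$ over $S$--$T$ paths of $\G_n$. If there is no such $\pi$, then $\rho_n=\infty$.
\end{definition}

For a $1$-Lipschitz map we have $0\le\M_n-\M^*\le\rho_n$. The maps $\dist(\cdot,\sigma)$ then show that
\[
\rho_n=\sup\{\M_n-\M^*:\M\text{ is $1$-Lipschitz}\}.
\]
For an arbitrary map and any $\eps>0$, the definition of $\M^*$ gives a $\delta>0$ such that $\rho_n\le\delta$ implies $\M_n\le\M^*+\eps$.

\section{Theoretical foundations}\label{sec:theory}
We usually write $r=r_n$ and $\Delta=\Delta_n=nr^d$. Neither $\M_n$ nor $\rho_n$ increases when the radius is enlarged or samples are added.

We will twice use the following discretization. An \emph{$m$-lattice path} goes from $\zero$ to $\one$ in $dm$ steps of the form $e_i/m$. There are at most $d^{dm}$ of them. Every monotone path $\sigma$ from $\zero$ to $\one$ has an $m$-lattice path within $1/m$ of it: follow $\lfloor m\sigma(\tau)\rfloor/m$, and perform simultaneous jumps one at a time.

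\subsection{The connection radius}
Let $P_n=(1-\theta_d(r_n/2)^d)^n$. For small $r_n$, this is the probability that $S$ has no outgoing edge.

\begin{theorem}\label{thm:radius}
The algorithm is asymptotically optimal if and only if $\Delta_n\to\infty$. More precisely:
\begin{enumerate}
\item[(i)] If $r_n\to0$ and $\Delta_n\to\infty$, then for every cost map and every fixed $\eps>0$, both $\Pr[\rho_n>\eps]$ and $\Pr[\M_n>\M^*+\eps]$ are $(2+o(1))P_n$.
\item[(ii)] If $\Delta_n$ is bounded, then $\M_n=\infty$ with probability bounded away from $0$. Moreover, for the edge-path example there is an $\eps>0$ such that $\M_n>\M^*+\eps$ w.h.p., even if $S$ and $T$ are connected with radius $1/4$.
\end{enumerate}
\end{theorem}

Call a box $\Bx(x,y)$ \emph{crossed} if it contains samples $X_1\preceq\dots\preceq X_k$, $k\ge1$, with
\[
\|X_1-x\|_2\le r/3,\qquad \|X_{j+1}-X_j\|_2\le r,\qquad \|y-X_k\|_2\le r/3 .
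\]
If $\Bx(x,y)$ and $\Bx(y,z)$ are crossed, then so is $\Bx(x,z)$. A box of diameter at most $r/3$ is crossed exactly when it contains a sample.

Given $x\prec y$, an integer $N\ge1$ and $\xi\in(0,1/2]$, put $v=(y-x)/(2N)$ and $v^\pm=v\pm\xi v_1e_1$. The \emph{$(N,\xi)$-net} of $\Bx(x,y)$ has the sites $x+iv^++jv^-$ for $0\le i,j\le N$. We identify such a site with $(i,j)$ and call $i+j$ its \emph{level}. Directed \emph{bonds} lead from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. A bond is \emph{open} if the box spanned by its ends is crossed, and \emph{closed} otherwise.

\begin{lemma}\label{lem:contour}
Let $p\le1$. Suppose that, for every $k$, any $k$ bonds whose boxes have disjoint interiors are all closed with probability at most $p^k$. For $0\le\ell<N$, the probability that no open directed path leads from level $\ell$ to level $2N-\ell$ is at most $(12p^{\xi/10})^{\ell+1}$.
\end{lemma}

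\begin{proof}
Bonds that start at different levels have boxes with disjoint interiors, as the second coordinate shows. On one level, the sites are spaced $2\xi v_1$ apart and the boxes have width less than $2v_1$. So each box overlaps at most $2(2/\xi+1)\le5/\xi$ boxes, itself included. Any $k$ bonds therefore include at least $\xi k/5$ whose boxes have disjoint interiors.

Suppose that there is no open path as stated. Let $R$ consist of the sites of level at most $\ell$ and the sites reachable from them by open bonds. Then $R$ has no site of level $2N-\ell$ or higher. In the $(i,j)$-plane, draw a dual edge across each bond with exactly one end in $R$, directed so that this end is on its right. In-degree equals out-degree at every dual vertex inside the square $[0,N]^2$. Along the left and top sides together, entering edges outnumber leaving edges by one. Hence some self-avoiding directed dual path enters through the left or top side and leaves through the bottom or right side. Let $k$ be its length.

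The quantity $i-j$ is at most $-(\ell+1)$ at the start of this path and is positive at its end. It increases by one on steps to the east or south, and decreases by one on the other steps. So $k>\ell$, there are at most $2k$ possible starting points, and at least half of the steps go east or south. Each such step crosses a bond directed out of $R$, which must be closed. The probability in question is thus at most
\[
\sum_{k>\ell}2k\,3^kp^{\xi k/10}\le\sum_{k>\ell}(6p^{\xi/10})^k .
\]
This gives the claim if $6p^{\xi/10}\le1/2$. Otherwise the claim is trivial.
\end{proof}

For a box with side vector $w\succ\zero$ and diameter at least $r/3$, the \emph{fine net} is the net with $N=\lceil3\|w\|_2/r\rceil$ and $\xi=1/2$. Its bond boxes have diameter at most $r/4$ and $i$th side at least $rw_i/(24\|w\|_2)$. In particular, a bond of the fine net is closed exactly when its box is empty.

The next lemma treats the neighborhood of $S$. By symmetry it also applies to $T$, with the edges reversed.

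\begin{lemma}\label{lem:escape}
Suppose that $r\to0$ and $\Delta\to\infty$, and fix $a\ge1$. The probability that all samples reachable from $S$ are within $ar$ of $S$ is $(1+o(1))P_n$.
\end{lemma}

\begin{proof}
Translate $S$ to the origin, and let $Q=\{y\succeq\zero:\|y\|_2\le r\}$. With probability $P_n=(1-|Q|)^n$ no sample is reachable. Suppose instead that the set of reachable samples is nonempty and lies within $ar$ of $S$. Let $x$ be its point of largest $\ell_1$-norm, and let $x_i$ be the largest coordinate of $x$. Then $x+Q$ contains no other sample. We find a second empty set, disjoint from $x+Q$. Given that $x$ is a sample, a fixed such set of volume $V$ and the set $x+Q$ both miss the other samples with probability at most
\[
(1-|Q|-V)^{n-1}\le2P_ne^{-nV/2}.
\]
All the sets below lie in the cube for large $n$.

Suppose first that $\|x\|_1<r/(2d)$. The box
\[
\{y:\ 0\le y_i<x_i,\ \ r/(2d)\le y_l\le r/d\text{ for }l\ne i\}
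\]
is contained in $Q$ and is disjoint from $x+Q$. Its points have larger $\ell_1$-norm than $x$, so it is empty. For some $c>0$, this case has probability at most
\[
2P_n\,n\int_{\dR^d}e^{-cnr^{d-1}\|x\|}\,dx=O(\Delta^{1-d})P_n .
\]

Otherwise $x_i\ge r/(2d^2)$. Fix an integer $J>2da+1$. Let $v_i=r/(2d^2J)$, and let $v_l=r/(2d)$ for $l\ne i$. The interiors of the boxes $\Bx((j-1)v,jv)$, $1\le j\le J$, are disjoint from $x+Q$. If each contained a sample, these samples would form a path from $S$ to a point at distance more than $ar$. So one of them is empty, and its volume is $\Omega(r^d)$. This case has probability at most $2P_n\,n(ar)^dJe^{-\Omega(\Delta)}=o(P_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The first assertion follows from (i) by decreasing the radius if necessary, and from (ii) by passing to a subsequence.

(i) The probability that $S$ has no outgoing edge or $T$ has no incoming edge is at least $2P_n-P_n^2$, and in that event $\M_n=\rho_n=\infty$. It therefore suffices to bound $\Pr[\rho_n>\eps]$ from above. Since $P_n\ge e^{-2\Delta}$, we may discard events of probability $O(e^{-3\Delta})$.

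\emph{Skeletons.} Fix an integer $m\ge6/\eps$. For each $m$-lattice path, with vertices $p_0,\dots,p_{dm}$, take the points $(1-1/m)p_j+j\one/(dm^2)$ and map them into $\Bx(S,T)$ by coordinatewise scaling and translation. This gives a \emph{skeleton} $S=q_0\prec\dots\prec q_{dm}=T$. There are finitely many skeletons. For every monotone path $\sigma$, one of them has all its boxes $\Bx(q_{j-1},q_j)$ within $3/m\le\eps/2$ of $\sigma$.

Choose a constant $\delta>0$ such that, for large $n$, all sides of the bond boxes are at least $2\delta r$ in the fine nets of the following boxes:
\begin{itemize}
\item boxes whose lower and upper corners are within $o(1)$ of consecutive points of a skeleton;
\item boxes of diameter at least $r/3$ whose sides differ by a factor of at most $2$.
\end{itemize}
Tile space by cubic \emph{cells} of side $\delta r$. Each of these bond boxes contains a cell.

Let $K=\lceil60\delta^{-d}\rceil$ and $R_i=10^iKr$ for $1\le i\le K$. Around each skeleton point $q$ consider the $K$ disjoint \emph{shells}
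\[
\{x\in\Bx(S,T):R_i/4\le\|x-q\|\le2R_i\}.
\]
The \emph{anchor} of the $i$th shell is $q+R_i\one$, or $T-R_i\one$ if $q=T$. A shell is \emph{clean} if every cell contained in it has a sample.

\emph{Three events.} We claim that the following all hold, except with probability $(2+o(1))P_n$.
\begin{enumerate}
\item[(a)] Every skeleton point has a clean shell.
\item[(b)] For any anchors $x\prec y$ of consecutive skeleton points, the fine net of $\Bx(x,y)$ has an open path from level $K$ to level $2N-K$.
\item[(c)] Some sample farther than $R_K$ from $S$ is reachable from $S$, and $T$ is reachable from some sample farther than $R_K$ from $T$.
\end{enumerate}
If (a) fails, then $K$ cells out of a bounded number are empty, which has probability $O(e^{-3\Delta})$. Lemma~\ref{lem:contour} with $p=e^{-\delta^d\Delta}$ gives the same bound for (b). Lemma~\ref{lem:escape} handles (c).

\emph{The path.} Assume (a)--(c), fix a skeleton, and let $x_j$ be the anchor of a clean shell around $q_j$. The bond boxes in the first and last $K$ levels of the fine net of $\Bx(x_{j-1},x_j)$ lie in clean shells, so these bonds are open. By (b), each $\Bx(x_{j-1},x_j)$ is crossed.

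Suppose that $x_0=S+R_i\one$. By (c), some sample $z$ reachable from $S$ has $R_i/4\le\|z-S\|\le R_i/2$. The box $\Bx(z,x_0)$ lies in the clean shell, and its sides are between $R_i/2$ and $R_i$. So it is crossed. The same argument applies at $T$. Together these pieces form an $S$--$T$ path within $O(r)$ of the boxes of the skeleton. Hence $\rho_n\le\eps$ for large $n$.

(ii) If $\Delta$ is bounded, then $r\to0$ and $P_n$ is bounded away from $0$. For the second claim, let $\eps<1/4$ and suppose that a path lies within $\eps$ of $\sigma_\square$. Consider its vertices with first coordinate in $(1/4,3/4)$. None is adjacent to $S$ or $T$. So their first coordinates advance from $1/4$ in steps of at most $r$, and there are at least $k=\lceil1/(3r)\rceil$ of them. Their other coordinates are nondecreasing and lie in $[0,\eps]$. The expected number of such sequences of $k$ samples is at most
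\[
(nr)^k(\eps^k/k!)^{d-1}\le\bigl(\Delta(3e\eps)^{d-1}\bigr)^k .
\]
This tends to $0$ if $\eps$ is a small enough constant.
\end{proof}

\subsection{The rate of convergence}
A path of $\G_n$ cannot run parallel to an axis, since every edge increases every coordinate. Two constants measure the effect of this drift.

The first describes how far a path can advance for a given drift. Take a Poisson process of intensity $1$ in $[0,\infty)\times[0,t]^{d-1}$. Consider chains $\zero=X_0\preceq X_1\preceq\dots\preceq X_k$, $k\ge0$, where $X_1,\dots,X_k$ are distinct Poisson points and each step increases the first coordinate by at most $1$. Let $F(t)$ be the largest first coordinate reached by such a chain, and put
\[
g_d=\sup_{t>0}\ \E F(t)/t .
\]

The second describes the best division of the drift among the coordinates. Let $\alpha_d$ be the least $\alpha$ for which there are positive numbers $u_{ji}$, $1\le i\ne j\le d$, with
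\begin{equation}\label{eq:alpha}
\prod_{i\ne j}u_{ji}\ge1\ \text{ for all }j,\qquad
\sum_{j<i}u_{ji}\le\alpha\ \text{ and }\ \sum_{j>i}u_{ji}\le\alpha\ \text{ for all }i.
\end{equation}
The minimum exists by compactness, and $1\le\alpha_d\le d-1$. In particular $\alpha_2=1$.

\begin{theorem}\label{thm:rate}
Suppose that $\Delta_n\to\infty$.
\begin{enumerate}
\item[(i)] There are $c,C>0$, depending only on $d,S,T$, such that w.h.p.
\[
c\bigl(\Delta_n^{-1/(d-1)}+\beta_n\bigr)\le\rho_n\le C\bigl(\Delta_n^{-1/(d-1)}+\beta_n\bigr).
\]
\item[(ii)] If $S=\zero$, $T=\one$ and $\beta_n=o(\Delta_n^{-1/(d-1)})$, then
\[
\Delta_n^{1/(d-1)}\rho_n\longrightarrow\alpha_d/g_d\in(0,\infty)\qquad\text{in probability.}
\]
For $d=2$ the limit is $2$.
\end{enumerate}
\end{theorem}

In Lemmas~\ref{lem:speed}--\ref{lem:lower} we take $S=\zero$ and $T=\one$, and we let the samples form a Poisson process on $\dR^d$ of real intensity $n\to\infty$. Samples outside the cube lie on no $S$--$T$ path. We return to the original model at the end.

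\begin{lemma}\label{lem:speed}
We have $0<g_d<\infty$, and $F(t)/t\to g_d$ in probability as $t\to\infty$. Moreover $g_2=1/2$.
\end{lemma}

\begin{proof}
The expected number of chains with $k$ steps is $(t^k/k!)^{d-1}$. Hence $\E F(t)\le\sum_{k\ge1}\min\{1,t^k/k!\}=O(t)$, uniformly in $t>0$. Positivity of $g_d$ is clear.

An optimal chain for $F(t)$ can be continued by any chain that starts at $(F(t),t,\dots,t)$. So, for each $t_0$, the variable $F(t)$ stochastically dominates a sum of $\lfloor t/t_0\rfloor$ independent copies of $F(t_0)$. The law of large numbers gives $\E(g_d-F(t)/t)^+\to0$. Since $\E F(t)/t\le g_d$, also $\E(F(t)/t-g_d)^+\to0$.

For $d=2$, regard $t$ as time. Then $F$ changes exactly when a point appears whose first coordinate is in $(F,F+1]$, and it jumps to that coordinate. Thus $F$ jumps at rate $1$ by uniform amounts in $[0,1]$, and $\E F(t)=t/2$.
\end{proof}

From now on let
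\[
\kappa=\Delta^{-1/(d-1)}/g_d .
\]
We use Lemma~\ref{lem:speed} in the following scaled form. Consider an axis-parallel half-infinite cylinder whose cross-section is a $(d-1)$-dimensional box, and let $U$ be the geometric mean of the sides of that box. Start at its base, and allow monotone steps between samples that move at most $r'=(1+o(1))r$ along the axis. The greatest possible advance is distributed as
\begin{equation}\label{eq:advance}
r'F(t)=(1+o(1))\,\frac U\kappa\cdot\frac{F(t)}{g_dt},
\qquad t=U(nr')^{1/(d-1)}=(1+o(1))\frac{U}{g_d\kappa r}.
\end{equation}
So the advance is close to $U/\kappa$ when $t$ is large.

The next lemma adds the required drift to an arbitrary monotone path. Its proof writes the path as an average of edge paths. Fix an optimal solution of~\eqref{eq:alpha}, let $b_0=\min u_{ji}$, and define
\[
\K_s=\Bigl\{w\succeq\zero:\ \prod_iw_i\ge s^{d-1}\|w\|^d,\ \ \min_iw_i\ge b_0s\|w\|\Bigr\}.
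\]
This is a closed convex cone, because the geometric mean and the minimum are concave and the norm is convex.

\begin{lemma}\label{lem:cone}
Let $s>0$ be small enough in terms of $d$. For every monotone path $\sigma$ there is a monotone path $\nu$ such that $\|\nu(\tau)-\sigma(\tau)\|\le\alpha_ds$ for all $\tau$, and $\nu(\tau')-\nu(\tau)\in\K_s$ whenever $\tau\le\tau'$.
\end{lemma}

\begin{proof}
Let $W_j$ be the vector whose $i$th coordinate is $su_{ji}$ for $i\ne j$, and whose $j$th coordinate is $1-s\sum_{l\ne j}u_{lj}$. For small $s$ the $j$th coordinate is the largest, and $W_j\in\K_s$. Also $\sum_jW_j=\one$. The $i$th coordinate of $\sum_{j\le k}(W_j-e_j)$ equals $s\sum_{j\le k}u_{ji}$ if $i>k$, and $-s\sum_{j>k}u_{ji}$ if $i\le k$. By~\eqref{eq:alpha}, this vector has norm at most $\alpha_ds$.

Each coordinate $\sigma_i$ is a continuous distribution function. Let $Y_1,\dots,Y_d$ be independent random variables with these distribution functions. Let $k(\tau)$ be the number of $i$ with $Y_i\le\tau$. Let $\Pi$ be the permutation matrix that sends $e_j$ to $e_i$ when $Y_i$ is the $j$th smallest value. Then
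\[
\sigma(\tau)=\E\sum_{j\le k(\tau)}\Pi e_j,\qquad\text{and we define}\qquad
\nu(\tau)=\E\sum_{j\le k(\tau)}\Pi W_j .
\]
The path $\nu$ is continuous because the $Y_i$ have no atoms. It runs from $\zero$ to $\one$ and satisfies the distance bound. Its increments lie in $\K_s$, since this convex cone is invariant under permutations of the coordinates.
\end{proof}

We now show that thin boxes are crossed, down to the limit set by~\eqref{eq:advance}. Lemma~\ref{lem:contour}, applied to the fine net with $\ell=0$, gives a first estimate. For a box with side vector $w\succ\zero$ and diameter at least $r/3$,
\begin{equation}\label{eq:crude}
\Pr[\text{the box is not crossed}]\le12\exp\Bigl(-c\,\Delta\prod_i\frac{w_i}{\|w\|}\Bigr),
\end{equation}
where $c>0$ depends only on $d$. For the thinnest boxes that we need, this exponent is only a constant, so a second argument is required.

Fix $\eta\in(0,1/10]$ and $b>0$. Call a box \emph{admissible} if its side vector $w$ satisfies
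\begin{equation}\label{eq:adm}
\prod_iw_i\ge((1+\eta)\kappa)^{d-1}\|w\|^d,\qquad
\min_iw_i\ge b\kappa\|w\|,\qquad w_{(2)}\ge b\kappa,
\end{equation}
where $w_{(2)}$ is the second-largest coordinate of $w$.

\begin{lemma}\label{lem:thin}
Suppose that $\Delta\to\infty$ and $\Delta\le\sqrt n$. An admissible box of diameter at least $r/3$ is crossed with probability $1-\exp(-\Omega(\log^2\Delta))$, uniformly over such boxes.
\end{lemma}

\begin{proof}
Let the box be $\Bx(x,y)$, and assume by symmetry that $w_1=L=\|w\|$. By~\eqref{eq:crude} we may assume that
\[
\Delta\prod_i\frac{w_i}L=g_d^{1-d}\prod_{i\ge2}\frac{w_i}{\kappa L}<\log^2\Delta .
\]
Each factor $w_i/(\kappa L)$ is at least $b$, so each is $O(\log^2\Delta)$. One of them is at least $b/L$. Also $r^d=\Delta/n\le1/\Delta$. Therefore
\begin{equation}\label{eq:long}
w_i=o(L)\ \text{ for }i\ge2,\qquad L/r=\Omega(\Delta^{1/d}/\log^2\Delta).
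\end{equation}

Put $\xi=\eta/10$ and $z_i=\min\{\xi w_i,r\}$, so that $z_1=r$. We use the $(N,\xi)$-net of the inner box $\Bx(x+z,y-z)$, where $N=\lceil(L-2r)/(2Br)\rceil$ and $B$ is a large constant. By~\eqref{eq:long}, its vector $v$ has $v_1=(1-o(1))Br$ and $v_i=o(r)$ for $i\ge2$. By~\eqref{eq:adm}, the geometric mean of $v_2,\dots,v_d$ is at least $(1-2\xi)(1+\eta)\kappa v_1\ge\kappa v_1$.

\emph{A single bond.} Translate a bond box so that its lower corner is $\zero$. Two ordered samples in it are joined by an edge if their first coordinates differ by at most
\[
r'=\Bigl(r^2-\sum_{i\ge2}v_i^2\Bigr)^{1/2}=(1-o(1))r .
\]
Consider the corner box $[0,r/4]\times\prod_{i\ge2}[0,\xi v_i]$ and its mirror image at the upper corner. The expected number of samples in each is at least $(nr/4)(\xi\kappa v_1)^{d-1}=\Omega(B^{d-1})$. Consider also the cylinder $[0,\infty)\times\prod_{i\ge2}[\xi v_i,(1-\xi)v_i]$. For this cylinder
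\[
U\ge(1-2\xi)^2(1+10\xi)\kappa v_1\ge(1+2\xi)\kappa v_1,
\]
and $t=\Omega(B)$ in~\eqref{eq:advance}.

Fix $p>0$ with $12p^{\xi/10}\le1/e$. If $B$ is large enough, then for all large $n$ the following holds with probability at least $1-p$. The lower and upper corner boxes contain samples $X$ and $Y$, and some chain in the cylinder advances at least $(1+\xi)v_1$ with steps of at most $r'$ along the axis. Keep the points of this chain whose first coordinates lie between those of $X$ and $Y$. Together with $X$ and $Y$, they cross the bond box.

Crossings of boxes with disjoint interiors are independent. Let $\ell=\lceil\log^2\Delta\rceil$, which is less than $N$ by~\eqref{eq:long}. By Lemma~\ref{lem:contour}, an open path leads from level $\ell$ to level $2N-\ell$, except with probability $e^{-\ell}$.

\emph{The two ends.} Let $q$ be one of the $\ell+1$ sites of level $\ell$. The box $\Bx(x,q)$ has $i$th side at least $z_i$, and all its sides are $O(\ell r)$. We have $z_1=r$ and $z_i/r\ge\min\{1,\xi b\kappa L/r\}$. So, by~\eqref{eq:crude} and~\eqref{eq:long}, it fails to be crossed with probability at most
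\[
12\exp\Bigl(-\Omega\bigl(\ell^{-d}\min\{\Delta,(L/r)^{d-1}\}\bigr)\Bigr)=\exp(-\Delta^{\Omega(1)}).
\]
The same holds for the boxes from level $2N-\ell$ to $y$. If all these boxes are crossed and the open path exists, then $\Bx(x,y)$ is crossed.
\end{proof}

To obtain the upper bound we cover a path by admissible boxes. An edge may be much longer than the error we allow, so we must also keep edges from cutting corners. We do this by placing a sample near every junction between boxes. This is the step that produces the term $\beta_n$.

\begin{lemma}\label{lem:upper}
Suppose that $\Delta\to\infty$ and $\Delta^{-1/(d-1)}\ge\beta_n$. There is a constant $C$, depending only on $d$, such that for each fixed $\eta\in(0,1/10]$, w.h.p.
\[
\rho_n\le(\alpha_d+C\eta)\kappa+C\beta_n/\eta .
\]
\end{lemma}

\begin{proof}
The hypothesis implies that $\Delta\le\sqrt n$. Set
\[
s=(1+5\eta)\kappa,\qquad m=\lfloor1/(\eta^2\kappa+2\beta_n)\rfloor,\qquad h=1/m,\qquad A=10d^2 .
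\]
Then $h\ge\eta^2\kappa$, $h\ge2\beta_n$ and $h=O(\kappa)$. A \emph{grid box} is a box with corners in $h^3\dZ^d\cap[0,1]^d$. There are $\Delta^{O(1)}$ of them. By Lemma~\ref{lem:thin}, w.h.p.\ every admissible grid box of diameter at least $r/3$ is crossed. Here $b$ is a small constant depending on $d$ and $\eta$. We carry out the following construction for every $m$-lattice path $\lambda$.

\emph{Cutting the path.} Apply Lemma~\ref{lem:cone} to $\lambda$. Multiply the resulting path by $1-Ah-h/\eta$, and append the diagonal segment to $(1-Ah)\one$. The curve $\nu$ so obtained has increments in $\K_s$ and lies within $\alpha_ds+Ah+h/\eta$ of $\lambda$.

Let $a_0=\zero$. Let $a_j$ be the first point of $\nu$ after $a_{j-1}$ for which the second-largest coordinate of $a_j-a_{j-1}$ equals $h/\eta$. This produces points $a_1,\dots,a_J$ with $J\le dm$. The last point $a_J$ lies on the appended segment, since every coordinate grows by $h/\eta$ along that segment. The box $\Bx(a_{j-1},a_j)$ lies within $h/\eta$ of $\nu$, as one sees by matching the coordinate of its longest side.

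Round $a_j$ down to a point $q_j\in h^3\dZ^d$. Every coordinate of $a_j-a_{j-1}$ is at least $b_0sh/\eta=\Omega(h^2)$. So rounding changes each of these coordinates by a factor $1+o(1)$.

\emph{Heads and bodies.} Let $z_j$ be the vector that equals $h$ in the two largest coordinates of $a_j-a_{j-1}$ and $0$ elsewhere. Put $y_0=\zero$. Given $y_{j-1}$, let $k_j$ be the least positive integer for which the box
\[
\Bx(y_{j-1},y_j'),\qquad y_j'=y_{j-1}+z_j+k_jh^2\one,
\]
contains a sample. This box is the $j$th \emph{head}. The $j$th \emph{body} is
\[
\Bx(y_j',y_j),\qquad y_j=q_j+(k_1+\dots+k_j)h^2\one .
\]
Its side vector is $q_j-q_{j-1}-z_j\succ\zero$. We claim that w.h.p.
\begin{equation}\label{eq:lag}
k_1+\dots+k_J\le Am\qquad\text{for every $m$-lattice path }\lambda .
\end{equation}

For $d=2$, there are at most $h^{-6}\le n^3$ grid squares of side $h$. Each is empty with probability $e^{-nh^2}\le n^{-4}$. If none is empty, then $k_j=1$ for all $j$ and $\lambda$, by induction on $j$.

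For $d\ge3$, fix $\lambda$. The event that $k_1,\dots,k_{j-1}$ take given values depends only on the samples in $\Bx(\zero,y_{j-1})$. The candidate head for a value $k$ meets this box only in $y_{j-1}$, and has volume at least $h^2(kh^2)^{d-2}\ge k/n$. Hence
\[
\Pr[k_j>k\mid k_1,\dots,k_{j-1}]\le e^{-k},\qquad
\E[e^{k_j/2}\mid k_1,\dots,k_{j-1}]\le e^2 .
\]
By Markov's inequality and a union bound, \eqref{eq:lag} fails with probability at most $d^{dm}e^{2dm-Am/2}=o(1)$.

Assume~\eqref{eq:lag}. Then $\|y_j-q_j\|\le Ah$ for all $j$. The point $y_J$ is a multiple of $\one$, and $y_J\preceq\one$. Extend the last body so that its upper corner is $\one$. The heads and bodies now form a chain of grid boxes from $\zero$ to $\one$.

\emph{Admissibility.} A head has two sides at least $h$, its other sides are at least $h^2$, and all its sides are at most $(A+1)h$. Its side vector therefore has $\prod_iw_i/\|w\|^d=\Omega(h^{d-2})$, which is of larger order than $\kappa^{d-1}$. The other two conditions in~\eqref{eq:adm} hold for small $b$.

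The side vector of a body is obtained from $a_j-a_{j-1}\in\K_s$ by multiplying two coordinates by factors in $[1-\eta,1]$, and all coordinates by factors $1+o(1)$. Since $(1-\eta)^2(1+5\eta)>1+\eta$, the first condition in~\eqref{eq:adm} holds for large $n$. Again the other two hold for small $b$. Extending the last body adds a nonnegative multiple of $\one$ to its side vector. This preserves the third condition, and also the first two, which define a convex cone containing $\one$.

\emph{The path.} Every head is crossed, since it either has diameter at least $r/3$ or is a nonempty box of smaller diameter. Every body is crossed or has diameter less than $r/3$. Concatenate the crossings, skipping the bodies of the latter kind. A step across a skipped body has length at most $r/3+r/3+r/3$. So we obtain an $S$--$T$ path of $\G_n$.

For each edge of this path there is a $j$ such that both its ends lie in the union of the $j$th head, the $j$th body and the next head, if there is one. These boxes lie within $C_1h/\eta$ of $\Bx(a_{j-1},a_j)$, where $C_1$ depends only on $d$. By convexity, so does the whole edge. Finally, every monotone path has an $m$-lattice path within $h$ of it. Thus $\rho_n\le\alpha_ds+C_2h/\eta$, with $C_2$ depending only on $d$, and the lemma follows.
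\end{proof}

The edge path and the staircase give matching lower bounds.

\begin{lemma}\label{lem:lower}
(a) If $\Delta\to\infty$ and $r\to0$, then for each fixed $\zeta\in(0,1)$, w.h.p.\ no $S$--$T$ path of $\G_n$ lies within $\zeta\alpha_d\kappa$ of $\sigma_\square$.

(b) For any radius, $\rho_n\ge\beta_n/21$ w.h.p.
\end{lemma}

\begin{proof}
(a) Let $\eps=\zeta\alpha_d\kappa$, and suppose that $\pi$ lies within $\eps$ of $\sigma_\square$. Let $\pi_j$ be the part of $\pi$ on which $\eps<x_j<1-\eps$. On $\pi_j$ we have $x_i\ge1-\eps$ for $i<j$, and $x_i\le\eps$ for $i>j$. In particular these parts are disjoint. For $i\ne j$, let $I_{ji}$ be the interval of values taken by $x_i$ on $\pi_j$. By monotonicity,
\[
\sum_{j<i}|I_{ji}|\le\eps,\qquad\sum_{j>i}|I_{ji}|\le\eps .
\]

Fix an integer $m$ with $(1+2d/m)\zeta<1$. Divide each of $[0,\eps]$ and $[1-\eps,1]$ into $m$ equal pieces. Cover $I_{ji}$ by an interval $I'_{ji}$ made of one or more pieces, with $|I'_{ji}|\le|I_{ji}|+2\eps/m$. The vertices of $\pi_j$ form a chain in the cylinder with base in the hyperplane $x_j=\eps$ and cross-section $\prod_{i\ne j}I'_{ji}$. This chain advances at least $1-2\eps-r=1-o(1)$.

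The number of possible cylinders is bounded, and each has $t=\Omega(1/r)\to\infty$ in~\eqref{eq:advance}. So w.h.p.\ none of them allows an advance of more than $(1+o(1))U/\kappa$. On this event, for each $j$ the geometric mean of the lengths $|I'_{ji}|$ is at least $(1-o(1))\kappa$. The numbers $u_{ji}=(1+o(1))|I'_{ji}|/\kappa$ then satisfy~\eqref{eq:alpha} with
\[
\alpha=(1+o(1))(1+2d/m)\zeta\alpha_d<\alpha_d ,
\]
a contradiction.

(b) Let $m=\lceil2/\beta_n\rceil$, $h=1/m$ and $\eps=h/10$. Suppose that $\pi$ lies within $\eps$ of the staircase $\sigma_m$. Write $\phi=x_1+x_2$ and $\psi=x_1-x_2$, and let $Z(\phi)$ be the distance from $\phi$ to $2h\dZ$. We have $\psi=Z(\phi)$ on $\sigma_m$, so $|\psi-Z(\phi)|\le4\eps$ on $\pi$. Also, $x_3,\dots,x_d\le\eps$ at all points of $\pi$ with $\phi<2-2\eps$.

Let $k=m-1$. For each $1\le j\le k$, some vertex of $\pi$ has $2(j-1)h<\phi<2jh$. Otherwise one edge would cover this range, and $\psi$ would be an affine function of $\phi$ on it. That is impossible, because $\psi\le4\eps$ at both ends of the range and $\psi\ge h-4\eps=6\eps$ at its midpoint. The first two coordinates of this vertex lie in the planar region
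\[
D_j=\{2(j-1)h<\phi<2jh,\ \ |\psi-Z(\phi)|\le4\eps\}.
\]
These regions are disjoint, and each has area $8\eps h\le h^2$.

If $d=2$, they are independently empty, each with probability at least $e^{-nh^2}\ge n^{-1/4}$. The probability that none is empty is at most $\exp(-kn^{-1/4})=o(1)$.

If $d\ge3$, the remaining coordinates of these $k$ vertices are nondecreasing and lie in $[0,\eps]$. Since $e\eps/k\le h^2$, the expected number of such sequences of samples is at most
\[
(nh^2)^k(\eps^k/k!)^{d-2}\le(nh^{2d-2})^k\le2^{-k}.
\]
In both cases $\rho_n\ge\eps\ge\beta_n/21$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We begin with the Poisson model and $S=\zero$, $T=\one$. For the upper bound in (i), if $\Delta^{-1/(d-1)}<\beta_n$, decrease the radius until equality holds. Then apply Lemma~\ref{lem:upper} with $\eta=1/10$. For the lower bound, use Lemma~\ref{lem:lower}(b) along those $n$ with $\Delta^{-1/(d-1)}<\beta_n$. Along the other $n$ we have $r\to0$, and Lemma~\ref{lem:lower}(a) applies. Under the hypothesis of (ii), let $\eta\to0$ in Lemma~\ref{lem:upper} and $\zeta\to1$ in Lemma~\ref{lem:lower}(a). This gives $\rho_n/\kappa\to\alpha_d$ in probability. By Lemma~\ref{lem:speed}, $\alpha_2/g_2=2$.

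For general $S\prec T$, map $\Bx(S,T)$ onto the unit cube by translation and coordinatewise scaling. The intensity and all distances change by bounded factors. The image of the graph lies between two graphs whose radii are constant multiples of $r$. So (i) still holds, with other constants.

Finally, the $n$ uniform samples can be coupled with Poisson processes of intensities $n\pm n^{2/3}$ so that w.h.p., inside the cube, they contain the smaller process and are contained in the larger one. This change of intensity multiplies $\Delta_n$ and $\beta_n$ by $1+o(1)$. As $\rho_n$ is monotone in the set of samples, both parts carry over.
\end{proof}

\section{Choosing the parameters}\label{sec:choice}
We take $S=\zero$ and $T=\one$, as in Fr\'echet matching.

\subparagraph*{The standard radius.}
Let $r_n=\gamma(\log n/n)^{1/d}$. By Theorem~\ref{thm:radius}, every $\gamma>0$ gives asymptotic optimality with entirely monotone paths, and the failure probability is $(2+o(1))n^{-\theta_d(\gamma/2)^d}$. This answers the question of~\cite{SH16}. It also closes the gap left in~\cite{SH17}, since BTT searches the same graph. By Theorem~\ref{thm:rate}, the worst-case convergence at this radius is only logarithmic. In the plane the error is $(2+o(1))/(\gamma^2\log n)$, and Lemma~\ref{lem:lower}(a) shows that one fixed cost map attains it.

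\subparagraph*{The best radius.}
The smallest radius that attains the best possible order of error, $\beta_n$, is of order $(n\log n)^{-1/4}$ for $d=2$ and $n^{-1/(2d)}$ for $d\ge3$. Thus for $d\ge3$, a worst-case error $\eps$ requires $\Theta(\eps^{-(2d-2)})$ random samples and mean degree $\Theta(\eps^{-(d-1)})$. An axis-parallel grid achieves the same error with $O(\eps^{-d})$ vertices, since its paths can hold coordinates fixed.

We have not determined the leading constant when the term $\beta_n$ is significant, and the staircase that gives this term depends on $n$. We also know no closed form for $g_d$ when $d\ge3$.

\end{document}
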